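\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{{^\rho\mathbb{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rE}{{^\rho\mathcal{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aw}{\mathcal{A}_{\rm w}}
\newcommand{\An}{\mathcal{A}_{\rm n}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\st}{{\rm st}}

\begin{document}
\title{A Diffeomorphism-Invariant Full Algebra of Generalized Functions over Robinson's Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
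\maketitle

\begin{abstract}
We construct a full algebra of generalized functions whose embedding of the Schwartz distributions commutes exactly with all diffeomorphisms and Lie derivatives, and whose scalars form Robinson's algebraically closed, spherically complete field. It contains, and retracts onto, the algebra of Todorov and Vernaeve, which has the same scalars but is invariant only in a weak sense. For the variant of our algebra in which the mollifiers have supports of the usual size, we show that the scalars form a field if and only if the underlying ultrafilter is recurrent. We also prove that no algebra of this kind has a covariant integral or satisfies the Poincar\'e lemma.
\end{abstract}

\section{Introduction}\label{S:intro}

In the 1980's J.F. Colombeau showed that the Schwartz distributions can be placed inside a differential algebra without changing the product of smooth functions (Colombeau~\cite{Col}). His algebra has two well-known defects: its scalars have zero divisors, and its embedding depends on the coordinates. They have been removed by two separate lines of research.

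The first line uses Robinson's field $\K$ of asymptotic numbers (Robinson~\cite{Rob}). Oberguggenberger \& Todorov~\cite{OT} embedded the distributions in a differential algebra $\rE(\Omega)$ over $\K$, and Todorov \& Vernaeve~\cite{TV} made the embedding canonical. For later work see Todorov~\cite{Tod} and Shimakawa~\cite{Shi}. The second line began with Colombeau \& Meril~\cite{CM} and Jel\'{\i}nek~\cite{Jel}. It led to the diffeomorphism-invariant algebra $\mathcal G^d$ (Grosser, Farkas, Kunzinger \& Steinbauer~\cite{GFKS}) and to its successors on open sets and manifolds \cite{GKSV, NigFA, GN, NV}.

The goals of both lines appear in the list of \textbf{nine axioms} in \cite[Section~1]{TV}. They concern a family of algebras $\mathcal G(\Omega)$ indexed by the open sets $\Omega\subseteq\R^d$. In brief:
\begin{enumerate}
\item $\mathcal G(\Omega)$ is a commutative differential ring. Its \textbf{scalars} are, by definition, the elements of $\mathcal G(\R^d)$ with zero gradient.
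\item The scalars are the complexification of a partially ordered real ring which properly extends $\R$, and they carry an absolute value.
\item The scalars are spherically complete for an ultra-metric compatible with the order.
\item There is a scalar-valued pairing $(u|\tau)$ with the test functions $\tau\in\D(\Omega)$.
\item $\mathcal G$ is a sheaf.
\item The composition $u\circ\psi$ with a diffeomorphism $\psi$ is defined.
\item There is a linear sheaf embedding $\D'\to\mathcal G$ which preserves derivatives, the pairing and the product of smooth functions. It preserves the product of continuous functions up to terms with infinitesimal pairings, and changes of variables up to terms with zero pairings.
\item The embedding is canonical (the algebra is \textbf{full}).
\item The embedding commutes exactly with changes of variables (the algebra is \textbf{diffeomorphism-invariant}).
\end{enumerate}

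The main result of \cite{TV} is that Axioms 1--8 can be satisfied with the algebraically closed field $\K$ as scalars. Axiom~9 fails there \cite[Section~5]{TV}. On the other side, the scalars of $\mathcal G^d$ (studied in Nigsch~\cite{NigPV}) have zero divisors, as one sees from the functionals $\varphi\mapsto g(\log\int|\varphi|^2)$ with $g$ smooth and periodic. To our knowledge no algebra with both Axiom~9 and a field of scalars was known. The difficulty is that invariance forces us to use many mollifiers at once, and then every translation-invariant functional of the mollifier which belongs to the algebra is a new scalar. Such functionals can be made from a single lacunary Fourier series (Remark~\ref{R:fixed}).

Our results are the following.
\begin{description}
\item[(i)] For every ultrafilter allowed in \cite{TV} we construct a sheaf $\Aw$ which satisfies \textbf{all nine axioms and whose scalars are exactly $\K$} (Theorem~\ref{T:main}). It is defined on every $d$-manifold, and its embedding commutes with all Lie derivatives. The algebra of \cite{TV} is both a subalgebra and a quotient of it.
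\item[(ii)] A natural quotient $\An$ of $\Aw$ uses only mollifiers whose supports have the same size as in \cite{TV}. We prove that its scalars form a field \textbf{if and only if the ultrafilter is recurrent} (Theorem~\ref{T:narrow}), and that both cases occur (Theorem~\ref{T:exist}).
\item[(iii)] One would like to keep, in addition, the integral calculus of $\rE$. We show that this is \textbf{impossible}. Axiom~9 excludes the change of variables formula for the pairing (Theorem~\ref{T:nopairing}). Together with a field of scalars and the usual non-linear operations it also excludes the Poincar\'e lemma (Theorem~\ref{T:noprimitive}).
\end{description}

We borrow from \cite{Jel, GFKS, GKSV} the idea of evaluating a generalized function at a point and a test function and of letting diffeomorphisms act on both. As in Nigsch~\cite{NigFA}, our mollifiers are described by asymptotic conditions and not by scaling. The main work lies in the determination of the scalars (Sections~\ref{S:scalars} and~\ref{S:recurrent}). From non-standard analysis we need only transfer and saturation. We do not use any form of the continuum hypothesis.

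\section{Asymptotic Numbers and Asymptotic Functions}\label{S:framework}

We recall the setting of \cite{TV}. Let $\D_0=\D(\R^d)$, and let $R_\varphi$ be the radius of the smallest closed ball about $0$ containing the support of $\varphi\neq0$. For $n\in\N=\{1,2,\dots\}$ let $\D_n$ consist of the real even $\varphi\in\D_0$ such that
\begin{gather*}
R_\varphi\le 1/n,\qquad \int\varphi=1,\qquad \int|\varphi|\le 1+1/n,\\
\int y^\alpha\varphi(y)\,dy=0\quad(1\le|\alpha|\le n),\qquad
\sup|\partial^\alpha\varphi|\le R_\varphi^{-2(|\alpha|+d)}\quad(|\alpha|\le n).
\end{gather*}
We call an ultrafilter $\U$ on $\D_0$ \textbf{admissible} if it contains all $\D_n$ and is $\mathfrak c^+$-good, where $\mathfrak c$ is the cardinality of $\R$. Admissible ultrafilters exist, and their ultrapowers are $\mathfrak c^+$-saturated (\cite[Theorems~2.3 and~6.3]{TV}, Chang \& Keisler~\cite{CK}). We fix such a $\U$ and work in its ultrapower.

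Multi-indices, distributions, open sets, vector fields and diffeomorphisms are always standard, and we omit the stars on their extensions. We write $O(a)$ for a finite multiple of $a$, and $\|\eta\|_m=\max_{|\alpha|\le m}\sup|\partial^\alpha\eta|$. The monad $\mu(\Omega)$ is the set of finite points $x$ with $\st(x)\in\Omega$.

The identity net on $\D_0$ defines a real even internal test function $\theta$. Its radius $\rho=R_\theta$ is a positive infinitesimal, and
\begin{equation}\label{E:theta}
\int\theta=1,\quad \int|\theta|\le2,\quad \int y^\alpha\theta=0\ \ (\alpha\ne0),\quad
\sup|\partial^\alpha\theta|\le\rho^{-2(|\alpha|+d)}.
\end{equation}
We put $\theta_x=\theta(\cdot-x)$.

\begin{definition}[Asymptotic Numbers and Functions]
A number $z\in{^*\C}$ is \textbf{moderate} if $|z|\le\rho^{-n}$ for some $n\in\N$, and \textbf{negligible} if $|z|\le\rho^n$ for all $n\in\N$. We write $z\doteq w$ if $z-w$ is negligible. The classes $\widehat z$ of moderate numbers modulo $\doteq$ form $\K$. The algebra $\rE(\Omega)$ consists of the internal smooth functions whose derivatives of all orders $\ge 0$ are moderate on $\mu(\Omega)$, modulo those for which they are all negligible.
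\end{definition}

We use the following known facts. The ring $\K={^\rho\R}(i)$ is an algebraically closed field and ${^\rho\R}$ is real closed \cite[Theorem~7.3]{TV}. Both are spherically complete (Luxemburg~\cite{Lux}). The algebras $\rE(\Omega)$ form a sheaf, with pairing $(\widehat f\,|\tau)=\widehat{\int f\tau}$. The embedding $E:\D'\to\rE$ of \cite{TV} sends $T$ to the class of a function equal to $(T|\theta_x)$ for $x\in\mu(\Omega)$, and it satisfies Axiom~7 \cite[Theorems~5.3--5.5 and~7.12]{TV}.

Part (a) of the next lemma is a familiar argument of Colombeau theory \cite[Theorem~1.2.3]{GKOS}.

\begin{lemma}[Negligible Functions]\label{L:negl}
Let $B\subset{^*\R^k}$ be a closed ball of finite, non-negligible radius. Let $g$ be an internal smooth function on $B$ such that $g$ and all its derivatives are moderate at every point.
\begin{description}
\item[(a)] If all values of $g$ are negligible, then all derivatives of $g$ are negligible at the center.
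\item[(b)] If all values of $\nabla g$ are negligible, then $g(a)\doteq g(b)$ for all $a,b\in B$.
\end{description}
\end{lemma}
\begin{proof}
Each $|\partial^\alpha g|$ attains its maximum on $B$, so pointwise moderateness or negligibility is uniform. Thus (b) follows from the mean value inequality. For (a), let $|\partial_i^2g|\le\rho^{-m}$ on $B$. On the concentric ball of half the radius, Taylor's formula with step $\rho^q$ gives $|\partial_ig|\le2\rho^{-q}\max|g|+\rho^{q-m}$ for all large $q\in\N$. Hence $\partial_ig$ is negligible there, and we can iterate.
\end{proof}

In particular, we may regard $\rE(\Omega)$ as an algebra of functions $\mu(\Omega)\to\K$.

\section{Probes and Their Variations}\label{S:probes}

\begin{definition}[Probes]\label{D:probe}
Let $x\in\mu(\R^d)$. A real $\omega\in{^*\D(\R^d)}$ is \textbf{localized at} $x$ if every point of its support is infinitely close to $x$ and $\|\omega\|_m$ is moderate for all $m\in\N$.
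\begin{enumerate}
\item A \textbf{probe} is a pair $p=(x,\omega)$ such that $\omega$ is localized at $x$, $\int|\omega|$ is finite, and $(f|\omega)\doteq f(x)$ for every standard $f\in\E(\R^d)=\mathcal C^\infty(\R^d)$.
\item A \textbf{variation} at $x$ is an $\eta$ localized at $x$ such that $(f|\eta)\doteq0$ for every standard $f\in\E(\R^d)$.
\item A probe or a variation is \textbf{narrow} if its support lies within distance $O(\rho)$ of $x$.
\end{enumerate}
\end{definition}

If $\omega$ is localized at $x$ and $T$ is a distribution near $\st(x)$, then $(T|\omega)$ depends only on the germ of $T$ at $\st(x)$. It is moderate, since $T$ has finite order near that point.

\begin{lemma}[Moments]\label{L:moments}
Let $\omega$ be localized at $x$, with support within $O(\rho)$ of $x$, and let $m_\alpha=\int(y-x)^\alpha\omega(y)\,dy$. Then $\omega$ is a variation if and only if all $m_\alpha\doteq0$. The pair $(x,\omega)$ is a probe if and only if $\int|\omega|$ is finite, $m_0\doteq1$, and $m_\alpha\doteq0$ for $\alpha\neq0$. In particular, $(x,\theta_x)$ is a narrow probe, and every finite translate $(x+h,\omega(\cdot-h))$ of a narrow probe is a narrow probe.
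\end{lemma}
\begin{proof}
The conditions are necessary because $(y-x)^\alpha$ is a combination of standard monomials with finite coefficients. For sufficiency, expand $f$ at $x$ to order $q$. The remainder contributes $O(\rho^q\int|\omega|)$, and $q$ is arbitrary.
\end{proof}

For a diffeomorphism $\psi$ we put $\psi_*\omega=(\omega\circ\psi^{-1})\,|\det D\psi^{-1}|$, so that $(T|\psi_*\omega)=(T\circ\psi|\omega)$. We also put $\psi_*(x,\omega)=(\psi(x),\psi_*\omega)$.

\begin{lemma}[Stability]\label{L:stable}
The following statements hold for probes and variations, and also for narrow probes and narrow variations. Let $p=(x,\omega)$ be a probe and $\eta$ a variation at $x$.
\begin{description}
\item[(a)] $\psi_*p$ is a probe for every diffeomorphism $\psi$ defined near $\st(x)$.
\item[(b)] If $\psi_t$ is the local flow of a real smooth vector field $X$, then $\psi_{t*}p$ is a probe for all $t\in{^*\R}$ with $|t|\le\rho$.
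\item[(c)] $\partial^\alpha\eta$, and $\eta(\cdot+h)$ for $|h|\le\rho$, are variations at $x$.
\item[(d)] $(x,\omega+t\eta)$ is a probe whenever $t\in{^*\R}$ and $t\int|\eta|$ are finite. If $(x,\omega')$ is another probe, then $\omega'-\omega$ is a variation.
\end{description}
\end{lemma}
\begin{proof}
Near $x$ all derivatives of $\psi$, $\psi_t$ and their inverses are finite. Hence the conditions on supports and norms are preserved, and (a) and (d) follow from the definition. For (b) we use
\[
f\circ\psi_t=\sum_{k<q}\frac{t^k}{k!}X^kf+O(\rho^q),
\]
which holds uniformly near $\st(x)$. As each $X^kf$ is standard, we get $(f|\psi_{t*}\omega)-f(\psi_t(x))=O(\rho^q)$ for all $q$. The translates in (c) are treated in the same way by expanding $f(\cdot-h)$, and the derivatives by integration by parts.
\end{proof}

\section{Invariant Asymptotic Functions}\label{S:algebra}

Let $\PP(\Omega)$ denote either the set of all probes $(x,\omega)$ with $x\in\mu(\Omega)$ (the \textbf{wide case}) or the set of the narrow ones (the \textbf{narrow case}). In the narrow case variations are also understood to be narrow.

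\begin{definition}[The Algebras $\Aw$ and $\An$]\label{D:algebra}
\leavevmode
\begin{enumerate}
\item Let $T=(T_1,\dots,T_n)$, $n\ge0$, be real distributions on $\Omega$. Let $F(x,z)$ belong to ${^*\E}(\Omega\times\R^n)$. Suppose that $F$ and all its derivatives are moderate at $(x,(T|\omega))$ for every $(x,\omega)\in\PP(\Omega)$. We define $F[T]:\PP(\Omega)\to\K$ by
\[
F[T](x,\omega)=\text{the class of }F\big(x,(T|\omega)\big).
\]
\item $\A(\Omega)$ is the set of functions $u:\PP(\Omega)\to\K$ such that every point of $\Omega$ has an open neighborhood $\mathcal O$ for which $u|_{\PP(\mathcal O)}$ is of the form $F[T]$. We write $\Aw$ for $\A$ in the wide case and $\An$ in the narrow case.
\item For a diffeomorphism $\psi:\Omega'\to\Omega$ we define the \textbf{composition} by $(u\circ\psi)(p)=u(\psi_*p)$.
\item For a real smooth vector field $X$ on $\Omega$ we define the \textbf{Lie derivative} locally by
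\begin{equation}\label{E:lie}
L_X\big(F[T]\big)=F_X[T,XT],\qquad
F_X(x,z,z')=\sum_iX_i(x)\frac{\partial F}{\partial x_i}+\sum_jz_j'\frac{\partial F}{\partial z_j}.
\end{equation}
The \textbf{partial derivatives} $\partial_i$ are the Lie derivatives along the coordinate fields.
\end{enumerate}
\end{definition}

Taking $n=0$ we see that $\K\subset\rE(\Omega)\subset\A(\Omega)$.

\begin{theorem}[Differential Algebra]\label{T:algebra}
$\A$ is a sheaf of commutative $\K$-algebras. Composition with $\psi$ is a $\K$-algebra isomorphism $\A(\Omega)\to\A(\Omega')$, functorial in $\psi$ and compatible with restriction. The $L_X$ are well-defined $\K$-linear derivations, and
\[
[L_X,L_Y]=L_{[X,Y]},\qquad L_{\psi^*X}(u\circ\psi)=(L_Xu)\circ\psi .
\]
\end{theorem}
\begin{proof}
Sums and products are formed by concatenating the tuples $T$. The sheaf property holds because the definition is local and $\Omega\mapsto\PP(\Omega)$ preserves unions and finite intersections. The statement about composition follows from Lemma~\ref{L:stable}(a) and the identity
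\begin{equation}\label{E:comp}
F[T]\circ\psi=F(\psi(\cdot),\cdot)[T\circ\psi].
\end{equation}

Fix a probe $p=(x,\omega)$, let $\psi_t$ be the flow of $X$, and put
\begin{equation}\label{E:flow}
g(t)=F\big(\psi_t(x),(T|\psi_{t*}\omega)\big),\qquad|t|\le\rho.
\end{equation}
Since $\frac d{dt}(T|\psi_{t*}\omega)=(XT|\psi_{t*}\omega)$, the number $g'(t)$ represents $F_X[T,XT](\psi_{t*}p)$. By iteration, all derivatives of $g$ are moderate. Two representations of the same $u$ give functions $g$ whose difference has negligible values, by Lemma~\ref{L:stable}(b). Lemma~\ref{L:negl}(a) now shows that $L_Xu(p)$ does not depend on the representation.

Linearity and the Leibniz rule are clear from \eqref{E:lie}. When \eqref{E:lie} is applied twice, the terms with second derivatives of $F$ are symmetric in $X$ and $Y$, which gives the commutator formula. The last identity follows from \eqref{E:lie} and \eqref{E:comp}.
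\end{proof}

\begin{theorem}[Non-Linear Operations]\label{T:nonlinear}
\leavevmode
\begin{description}
\item[(i)] Let $g:\C^k\to\C$ be smooth in the real sense, with all derivatives of polynomial growth. If $u_1,\dots,u_k\in\A(\Omega)$, then $g(u_1,\dots,u_k)\in\A(\Omega)$, and its Lie derivatives are given by the chain rule.
\item[(ii)] An element of $\A(\Omega)$ is invertible if and only if it vanishes at no probe.
\end{description}
\end{theorem}
\begin{proof}
(i) The derivatives of $g$ are moderate at moderate points. So $g$ induces a map $(\K)^k\to\K$, and we may compose the local representatives with $g$.

(ii) If $F[T]$ has no zero, its inverse is $G[T]$ with $G=\overline F/(|F|^2+\kappa)$, where $\kappa>0$ is any negligible number. The converse is clear.
\end{proof}

\section{The Invariant Embedding of Schwartz Distributions}\label{S:embedding}

\begin{definition}[Embedding, Retraction, Pairing]\label{D:embedding}
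For $T\in\D'(\Omega)$, $u\in\A(\Omega)$ and $\tau\in\D(\Omega)$ we let
\[
\iota(T)(x,\omega)=\widehat{(T|\omega)},\qquad (\pi u)(x)=u(x,\theta_x),\qquad (u|\tau)=(\pi u|\tau).
\]
\end{definition}

The map $\iota$ is canonical, since it involves nothing beyond the probes which define $\A$.

\begin{theorem}[Properties of the Embedding]\label{T:embedding}
\leavevmode
\begin{description}
\item[(i)] $\iota:\D'\to\A$ is a linear sheaf morphism with $\iota(f)=f$ for $f\in\E(\Omega)$. For all $\psi$ and $X$,
\[
\iota(T)\circ\psi=\iota(T\circ\psi),\qquad L_X\iota(T)=\iota(XT).
\]
\item[(ii)] $\pi:\A\to\rE$ is a morphism of sheaves of $\K$-algebras which commutes with the $\partial_i$. It is the identity on $\rE$, and $\pi\circ\iota=E$. Consequently $(\iota(T)|\tau)=(T|\tau)$, and $\iota$ is injective.
\item[(iii)] If $f,g$ are continuous, then all values and all pairings of $\iota(f)\iota(g)-\iota(fg)$ are infinitesimal.
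\end{description}
\end{theorem}
\begin{proof}
(i) We have $\iota(T)=F[{\rm Re}\,T,{\rm Im}\,T]$ with $F=z_1+iz_2$. The assertions follow from Definition~\ref{D:probe}, \eqref{E:comp} and \eqref{E:lie}.

(ii) If $u=F[T]$, then $\pi u$ is represented on relatively compact open subsets by $x\mapsto F(x,(T|\theta_x))$. Since $\partial_{x_i}(T|\theta_x)=(\partial_iT|\theta_x)$, the derivatives of this function are moderate and represent $\pi\partial^\alpha u$. As $\rE$ is a sheaf, $\pi u\in\rE(\Omega)$ for every $u\in\A(\Omega)$. The rest is immediate from the definitions and the properties of $E$.

(iii) For every probe, $\int\omega\doteq1$ and $\int|\omega|$ is finite. Thus $(f|\omega)-f(x)$ is infinitesimal for continuous $f$, which proves the statement about values. An internal continuous function with infinitesimal values on the extension of a compact set has an infinitesimal maximum modulus there. This proves the statement about pairings.
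\end{proof}

\begin{example}[The Delta Function]
Let $\psi(x)=2x$. In $\A(\R^d)$ we have $\iota(\delta)^n\circ\psi=2^{-nd}\iota(\delta)^n$ for all $n$. In $\rE(\R^d)$ the corresponding identity fails already for $n=1$. Indeed, squaring and integrating it would give $2^{-d}\int\theta^2\doteq4^{-d}\int\theta^2$.
\end{example}

\begin{remark}[Changes of Variables]
As in $\mathcal G^d$, derivatives transform by the rule in Theorem~\ref{T:algebra}, and $L_X$ differs from $\sum X_i\partial_i$ in general. This is forced by Schwartz's classical example. If $L_{x_1\partial_1}=x_1\partial_1$, then $x_1\iota(T)=\iota(x_1T)$ for all $T\in\D'(\R^d)$, because every $T$ is a $\partial_1$-derivative. The product $\iota(\delta(x_1))\cdot x_1\cdot\iota({\rm pv}\frac1{x_1})$ would then equal both $0$ and $\iota(\delta(x_1))$.
\end{remark}

\section{The Field of Scalars}\label{S:scalars}

We have to show that a function $u(x,\omega)$ with zero gradient does not depend on $\omega$. We do so by differentiating in $\omega$. For $u=F[T]$ we put $u_j=(\partial F/\partial z_j)[T]$. For a probe $p=(x,\omega)$ and a variation $\eta$ at $x$ we put
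\[
\ell_j(\eta)=\widehat{(T_j|\eta)},\qquad S_p(\eta)=\sum_{j=1}^nu_j(p)\,\ell_j(\eta).
\]
The next lemma holds in both the wide and the narrow case. It shows that if $\nabla u=0$, then the derivatives of $S_p$ span a space of finite dimension.

\begin{lemma}[Linearization]\label{L:linear}
Let $u=F[T]\in\A(\Omega)$ and $x\in\mu(\Omega)$.
\begin{description}
\item[(a)] If $S_p=0$ for all probes $p$ at $x$, then $u(x,\omega)$ does not depend on $\omega$.
\item[(b)] If $\nabla u=0$, then for all probes $p$ and variations $\eta$ at $x$, and all $\alpha$,
\begin{equation}\label{E:linear}
S_p(\partial^\alpha\eta)=\sum_{j=1}^n(\partial^\alpha u_j)(p)\,\ell_j(\eta).
\end{equation}
\end{description}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{L:stable}(d), any two probes at $x$ are joined by a segment of probes $p_t=(x,\omega+t\eta)$, $0\le t\le1$. The derivative of $t\mapsto F(x,(T|\omega+t\eta))$ represents $S_{p_t}(\eta)=0$. Apply Lemma~\ref{L:negl}(b).

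(b) Apply Lemma~\ref{L:negl}(b) to \eqref{E:flow} for each coordinate field in turn. It follows that $u$ does not change when a probe is translated by a vector $h$ with $|h|\le\rho$. Let $p=(x,\omega)$, and choose $N\in\N$ with $\rho^N\int|\eta|\le1$. For $|(t,h)|\le\rho^N$ the pair $(x,\omega+t\eta(\cdot+h))$ is a probe, and its translate by $h$ is $(x+h,\omega(\cdot-h)+t\eta)$. Hence
\[
G(t,h)=F\big(x+h,(T|\omega(\cdot-h)+t\eta)\big)-F\big(x,(T|\omega+t\eta(\cdot+h))\big)
\]
has negligible values on this ball. Its derivatives are moderate, because $F$ is evaluated only at points which come from probes. By Lemma~\ref{L:negl}(a), $\partial_h^\alpha\partial_tG(0,0)\doteq0$. This is \eqref{E:linear}.
\end{proof}

In the rest of this section we consider the wide case. Fix $x\in\mu(\R^d)$. Let $V$ be the real vector space of germs at $\st(x)$ of real distributions, modulo the smooth germs. A variation $\eta$ at $x$ defines a $\K$-linear form on $\K\otimes_\R V$ by $c\otimes[T]\mapsto c\,\widehat{(T|\eta)}$.

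\begin{lemma}[Separation]\label{L:separation}
These forms separate the points of $\K\otimes_\R V$.
\end{lemma}
\begin{proof}
Let $[T_1],\dots,[T_r]$ be linearly independent in $V$. It suffices to find a variation $\eta$ with
\begin{equation}\label{E:dual}
(T_1|\eta)=1,\qquad (T_2|\eta)=\dots=(T_r|\eta)=0.
\end{equation}
Let $B$ be a small standard ball about $\st(x)$, and let $f_1,\dots,f_k\in\E(\R^d)$ be real. On $B$, the distribution $T_1$ is not a linear combination of $T_2,\dots,T_r,f_1,\dots,f_k$. So some standard real $\eta\in\D(B)$ satisfies \eqref{E:dual} and annihilates $f_1,\dots,f_k$. Being standard, it also satisfies $\|\eta\|_m\le1/\rho$ for all $m\in\N$.

By $\mathfrak c^+$-saturation, a single internal $\eta$ satisfies \eqref{E:dual} and all these bounds, has support in every such $B$, and annihilates every standard $f$. This $\eta$ is a variation at $x$.
\end{proof}

\begin{theorem}[Main Theorem]\label{T:main}
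Let $\U$ be any admissible ultrafilter. For every non-empty connected open set $\Omega\subseteq\R^d$,
\[
\{u\in\Aw(\Omega):\partial_1u=\dots=\partial_du=0\}=\K .
\]
Consequently $(\Aw,\iota)$ satisfies Axioms 1--9. It is a diffeomorphism-invariant full algebra whose scalars form an algebraically closed, spherically complete field.
\end{theorem}
\begin{proof}
Let $\nabla u=0$. It is enough to show that $u$ is locally constant, so we assume that $\Omega$ is a ball and $u=F[T]$. Fix a probe $p=(x,\omega)$. Let $V_0\subset V$ be the span of $[T_1],\dots,[T_n]$, and put
\[
s=\sum_ju_j(p)\otimes[T_j]\in\K\otimes_\R V_0 .
\]
The Laplacian $\Delta$ acts on $V$. By \eqref{E:linear} and Lemma~\ref{L:separation},
\[
(1\otimes\Delta^k)s=\sum_j(\Delta^ku_j)(p)\otimes[T_j]\in\K\otimes_\R V_0\qquad(k=0,1,2,\dots).
\]
Let $\lambda:\K\to\R$ be any $\R$-linear map, and let $s_\lambda=(\lambda\otimes1)s\in V$. Then all $\Delta^ks_\lambda$ lie in the finite-dimensional space $V_0$. So $Q(\Delta)s_\lambda=0$ for some non-zero real polynomial $Q$. The operator $Q(\Delta)$ is elliptic, and elliptic regularity gives $s_\lambda=0$. As $\lambda$ was arbitrary, $s=0$, and therefore $S_p=0$.

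By Lemma~\ref{L:linear}(a), $u=\pi u\in\rE(\Omega)$. Since its gradient vanishes, $u$ is constant by Lemma~\ref{L:negl}(b).

Axioms 2 and 3 now follow from the properties of $\K$ recalled in Section~\ref{S:framework}. The other axioms are contained in Theorem~\ref{T:algebra}, Definition~\ref{D:embedding} and Theorem~\ref{T:embedding}.
\end{proof}

\begin{remark}[Manifolds and Hahn-Banach]
By Theorems~\ref{T:algebra} and~\ref{T:embedding}(i), the sheaf $\Aw$, its Lie derivatives and the embedding $\iota$ can be glued along the charts of any smooth $d$-manifold. On a connected manifold, the sections annihilated by all Lie derivatives form the field $\K$. Since the scalars are the same as in \cite{TV}, the Hahn-Banach principle for ultra-normed spaces over them \cite[Corollary~8.3]{TV} remains available.
\end{remark}

\section{Narrow Probes and Recurrent Ultrafilters}\label{S:recurrent}

Restriction to narrow probes is a morphism $\Aw\to\An$ compatible with all the operations above. It is onto as a morphism of sheaves only up to the choice of representatives: a function $F$ allowed in the narrow case need not be moderate at wide probes. In (ii) of the Introduction, and in what follows, one may read $\An$ either as the full narrow algebra or as the quotient of $\Aw$ which is the image sheaf of this morphism. Theorem~\ref{T:narrow} holds for both, since the zero divisors in its proof lie in the image.

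The narrow algebra is closer to Colombeau's algebras. For example, $f\,\iota(\delta)=0$ in $\An$ if $f$ is smooth and flat at $0$, since $\omega(0)\ne0$ implies $|x|=O(\rho)$ for a narrow probe. Its scalars, however, depend on the ultrafilter.

\begin{definition}[Recurrence]\label{D:recurrent}
For $0<\varepsilon<1/8$ let $k(\varepsilon)=\lfloor\log_2\log(1/\varepsilon)\rfloor$, and let $\nu=k(\rho)\in{^*\N}$. We call $\U$ \textbf{recurrent} if for every $B\subseteq\N$ with $\nu\in{^*B}$ there is a standard $j\ge1$ such that $\nu+j\in{^*B}$.
\end{definition}

Suppose that $\U$ is recurrent. Intersecting $B$ with a residue class which contains $\nu$, we see that $j$ can be taken arbitrarily large. Moreover, $k(\varepsilon)=\nu+j$ implies $\rho^{2^{j+1}}<\varepsilon<\rho^{2^{j-1}}$. Taking $B=k(A)$, we obtain:
\begin{description}
\item[(R)] If $A\subseteq(0,1/8)$, $\rho\in{^*A}$ and $s\in\N$, then ${^*A}$ contains a non-negligible $\varepsilon<\rho^s$.
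\end{description}

\begin{theorem}[Existence of Ultrafilters]\label{T:exist}
There are recurrent admissible ultrafilters and there are non-recurrent ones.
\end{theorem}
\begin{proof}
Let $\mathfrak p$ be a free ultrafilter on $\N$. We first find an admissible $\U$ such that $\nu\in{^*B}$ if and only if $B\in\mathfrak p$.

Let $\mathcal Z$ be the family of the sets $\{\varphi\in\D_n:k(R_\varphi)\in B\}$ with $n\ge9$ and $B\in\mathfrak p$. It is closed under finite intersections and has at most $\mathfrak c$ members. If $\varphi\in\D_n$ and $0<t\le1$, then $t^{-d}\varphi(\cdot/t)\in\D_n$. Hence all small radii occur in $\D_n$, and every $Z\in\mathcal Z$ has cardinality $\mathfrak c$.

Take any admissible ultrafilter $\mathcal V$. By saturation of its ultrapower, there is a net $(\mathcal Z_\varphi)$ of non-empty finite subfamilies of $\mathcal Z$ such that $\{\varphi:Z\in\mathcal Z_\varphi\}\in\mathcal V$ for each $Z\in\mathcal Z$. By a recursion of length $\mathfrak c$, choose an injection $f:\D_0\to\D_0$ with $f(\varphi)\in\bigcap\mathcal Z_\varphi$. The image ultrafilter $\U=f(\mathcal V)$ contains $\mathcal Z$, and it is $\mathfrak c^+$-good because $f$ is injective. It has the required property.

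If $\mathfrak p$ contains the set of squares, then $\U$ is not recurrent. On the other hand, by Ellis's theorem there is a free ultrafilter $\mathfrak p$ which is idempotent for addition (Hindman \& Strauss~\cite{HS}). This means that $B\in\mathfrak p$ if and only if $\{j\in\N:B-j\in\mathfrak p\}\in\mathfrak p$. For such a $\mathfrak p$ the ultrafilter $\U$ is recurrent.
\end{proof}

\begin{theorem}[Scalars of the Narrow Algebra]\label{T:narrow}
For an admissible ultrafilter $\U$ the following are equivalent:
\begin{description}
\item[(i)] $\U$ is recurrent.
\item[(ii)] For every non-empty connected $\Omega$, the kernel of $\nabla$ in $\An(\Omega)$ is $\K$.
\item[(iii)] The ring of scalars of $\An$ has no zero divisors.
\end{description}
In this case $(\An,\iota)$ satisfies Axioms 1--9.
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii). It also implies the last assertion, as in Theorem~\ref{T:main}.

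\medskip
(i) $\Rightarrow$ (ii). Let $\nabla u=0$. We may assume that $\Omega$ is a ball about $0$, that $u=F[T]$, and that for some $m\in\N$ each $T_j$ is bounded with respect to $\|\cdot\|_m$ on $\D(\Omega)$. By Lemma~\ref{L:moments} and Lemma~\ref{L:negl}(b), $u$ does not change when a narrow probe is translated to $0$. By Lemma~\ref{L:linear}(a), it suffices to prove that $S=S_p$ vanishes for each narrow probe $p$ at $0$.

Let $W$ be the set of narrow variations at $0$, and let $L$ be the $\K$-span of the functions $\ell_j:W\to\K$. For non-negligible $0<\sigma\le\rho$ put $\theta^\sigma(y)=(\rho/\sigma)^d\theta(\rho y/\sigma)$. This function is even and has radius $\sigma$. By \eqref{E:theta} it has the same moments as $\theta$, and
\begin{equation}\label{E:scaled}
\int|\theta^\sigma|\le2,\qquad\|\theta^\sigma\|_l\le(\rho\sigma)^{-l-d}\quad(l\in\N).
\end{equation}

\textbf{Step 1.} We show that there is an $M\in\N$ such that
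\begin{equation}\label{E:step1}
S(\eta-\eta\star\theta^\sigma)=0\quad\text{for all $\eta\in W$ and all non-negligible $0<\sigma\le\rho^{M+1}$.}
\end{equation}
Note that $\eta\star\theta^\sigma\in W$ by Lemma~\ref{L:moments}. By \eqref{E:linear}, the functions $S\circ\partial^\alpha$ span a subspace of $L$. Composition with $\partial_i$ acts on this finite-dimensional subspace by a matrix over $\K$. Estimating products of these $d$ matrices, we find $M\in\N$ such that
\[
|S(\partial^\alpha\eta)|\le\widehat\rho^{\,-M(|\alpha|+1)}\max_j|\ell_j(\eta)|\qquad\text{for all $\alpha$ and all $\eta\in W$.}
\]
Fix $\eta\in W$ and representatives $c_j$ of $u_j(p)$. Put $g(h)=\sum_jc_j(T_j|\eta(\cdot+h))$ for $|h|\le\rho$. The last estimate, applied to $\eta(\cdot+h)$, gives $|\partial^\alpha g(h)|\le\rho^{-M|\alpha|-N}$ with $N\in\N$ independent of $\alpha$ and $h$. By Taylor's formula and the vanishing moments of $\theta^\sigma$,
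\[
\int g(h)\theta^\sigma(h)\,dh-g(0)=O(\sigma^q\rho^{-Mq-N})=O(\rho^{q-N})\qquad(q\in\N).
\]
The left side represents $S(\eta\star\theta^\sigma-\eta)$, so \eqref{E:step1} follows.

\textbf{Step 2.} We show that the variations appearing in \eqref{E:step1} separate the points of $L$. We may assume that $\ell_1,\dots,\ell_r$ is a basis of $L$, with $r\ge1$. Then there are $r$ elements of $W$ on which $\ell_1,\dots,\ell_r$ have a non-zero determinant. Choose $C,N\in\N$ such that these elements are supported in $|y|\le C\rho$, their norms $\|\cdot\|_{m+1}$ are at most $\rho^{-N}$, and the determinant of their pairings with $T_1,\dots,T_r$ has modulus at least $\rho^N$. Put
\[
q=4\big((r+1)N+d+m+1\big).
\]
Let $A$ be the standard set of all $\varepsilon\in(0,1/8)$ for which there are real $\eta_1,\dots,\eta_r\in\D(\Omega)$, supported in $|y|\le C\varepsilon$, such that
\begin{equation}\label{E:A}
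\|\eta_k\|_{m+1}\le\varepsilon^{-N},\qquad\Big|\int y^\alpha\eta_k\Big|\le\varepsilon^q\ \ (|\alpha|<q),\qquad
\big|\det(T_j|\eta_k)_{j,k\le r}\big|\ge\varepsilon^N.
\end{equation}
By transfer, $\rho\in{^*A}$. By (R) there is a non-negligible $\varepsilon\in{^*A}$ with $\varepsilon<\rho^{2M+4}$. Take internal $\eta_k$ satisfying \eqref{E:A} for this $\varepsilon$. They need not be variations, so we correct them. Let $\sigma=\sqrt\varepsilon$, $\sigma'=\varepsilon^q$, and
\[
\zeta_k=\eta_k\star\theta^{\sigma'}-\eta_k\star\theta^\sigma,\qquad\xi_k=\zeta_k-\zeta_k\star\theta^\sigma .
\]
The function $\zeta_k$ is supported in $|y|\le\rho$, all its moments vanish, and all its derivatives are moderate by \eqref{E:scaled}. Hence $\zeta_k\in W$, and $S(\xi_k)=0$ by Step~1.

We compare $\xi_k$ with $\eta_k$. The mean value inequality gives
\[
\|\eta_k\star\theta^{\sigma'}-\eta_k\|_m=O(\varepsilon^{q-N}).
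\]
Next, in $\int\eta_k(y)\,\partial^\beta\theta^\sigma(z-y)\,dy$, $|\beta|\le m$, expand the second factor in $y$ to order $q$. Using \eqref{E:A}, \eqref{E:scaled} and $\rho\sigma\ge\varepsilon^{3/4}$, we get
\[
\|\eta_k\star\theta^\sigma\|_m=O\big(\varepsilon^{q-N}\|\theta^\sigma\|_{m+q}\big)=O\big(\varepsilon^{q/4-N-d-m}\big)=O(\varepsilon^{rN+1}).
\]
So $\|\zeta_k-\eta_k\|_m=O(\varepsilon^{rN+1})$. Since $\int|\theta^\sigma|\le2$, the same bound holds for $\zeta_k\star\theta^\sigma$, and hence for $\xi_k-\eta_k$.

The entries $(T_j|\eta_k)$ are $O(\varepsilon^{-N})$. Replacing $\eta_k$ by $\xi_k$ therefore changes the determinant in \eqref{E:A} by $O(\varepsilon^{N+1})$. Thus $\det(\ell_j(\xi_k))\ne0$ in $\K$. Since $S\in L$ vanishes at $\xi_1,\dots,\xi_r$, we conclude that $S=0$.

\medskip
(iii) $\Rightarrow$ (i). Suppose that $\nu\in{^*B}$, but $\nu+j\notin{^*B}$ for all $j\in\N$. We may assume that $B$ lies in one residue class modulo $4$. Let $\lambda_k=\exp(2^{k+2})$, and consider the standard continuous function
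\begin{equation}\label{E:lacunary}
T(y)=\sum_{k\in B}\lambda_k^{-1}e^{i\lambda_ky_1}.
\end{equation}
The frequency $\lambda=\lambda_\nu$ satisfies $\rho^{-2}<\lambda\le\rho^{-4}$. If $k\in{^*B}$ and $k>\nu$, then $k-\nu$ is infinite, so the sum of these terms is uniformly negligible. If $k\in{^*B}$ and $k<\nu$, then $\lambda_k\le\rho^{-1/4}$. The internal sum $T_-$ of these lower terms therefore satisfies $\|T_-\|_q=O(\rho^{-q/4})$.

For a narrow probe, Lemma~\ref{L:moments} and Taylor's formula give $(T_-|\omega)-T_-(x)=O(\rho^{3q/4})$ for all $q$. It follows that the element $w=\lambda e^{-i\lambda x_1}(\iota(T)-T_-)$ of $\An(\R^d)$ is given by
\[
w(x,\omega)=\text{the class of }\int e^{i\lambda(y_1-x_1)}\omega(y)\,dy .
\]
This function is invariant under translation of the probe. Hence $\nabla w=0$, by \eqref{E:flow} and Lemma~\ref{L:negl}(a).

Let $b\in\D(\R^d)$ be real with $\int b=2$, and put $\eta(y)=\rho^{-d}b(y/\rho)\cos\lambda y_1$. The Fourier transforms of the functions $y^\alpha b$ decrease rapidly, and $\lambda\rho>1/\rho$. So all moments of $\eta$ are negligible, while $\int e^{i\lambda y_1}\eta\doteq1$. Also, $\int|\eta|$ is finite. Thus $(0,\theta)$ and $(0,\theta+\eta)$ are narrow probes at which $w$ takes finite values $z$ and $z+1$.

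Choose $g_0,g_1\in\D(\C)$ with disjoint supports, equal to $1$ near $\st(z)$ and $\st(z)+1$, respectively. By Theorem~\ref{T:nonlinear}, $g_0(w)$ and $g_1(w)$ are non-zero scalars with product zero.
\end{proof}

\begin{remark}[Fixed Derivative Bounds]\label{R:fixed}
It is essential that probes may have arbitrary moderate norms. Suppose we keep only the narrow probes with $\sup|\partial^\alpha\omega|=O(\rho^{-2(|\alpha|+d)})$, as \eqref{E:theta} suggests. Then zero divisors appear for \emph{every} $\U$. To see this, choose a real $a\in[1,8]$ and $\nu\in{^*\N}$ such that $a8^\nu/\log(1/\rho)$ has standard part $3/2$. Take $B=\N$ and $\lambda_k=\exp(a8^k)$ in \eqref{E:lacunary}. For $k>\nu$ we have $\lambda_k\ge\rho^{-11}$, and integration by parts shows that these terms are negligible on the remaining probes. The rest of the argument goes through, with $\lambda\rho>\rho^{-1/3}$.
\end{remark}

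\section{The Impossibility of an Invariant Integral Calculus}\label{S:limits}

In $\rE$ the pairing obeys the change of variables formula, and closed $1$-forms have local primitives. In $\A$ both statements hold for embedded distributions, but not for arbitrary elements. We show that no other construction can do better. Both proofs rest on the classical fact that $|x|^{-d}$ has no homogeneous extension to a distribution on $\R^d$ (H\"ormander~\cite[Section~3.2]{Hor}).

In this section $\mathcal G$ is any sheaf of commutative unital $\C$-algebras on $\R^d$ on which the diffeomorphisms between open sets act by algebra isomorphisms, functorially and compatibly with restriction. We assume that $\iota:\D'\to\mathcal G$ is an injective linear sheaf morphism which commutes with diffeomorphisms and is a unital algebra homomorphism on $\E$.

\begin{theorem}[No Covariant Pairing]\label{T:nopairing}
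Let $R$ be a complex vector space containing $\C$. There is no family of bilinear maps $\mathcal G(\Omega)\times\D(\Omega)\to R$ which is compatible with restriction, agrees with the integral on smooth functions, and satisfies $(u\circ\psi|\tau)=(u|\psi_*\tau)$.
\end{theorem}
\begin{proof}
Let $u=\iota(|x|^{-d/2})^2$ and $\psi(x)=2x$. Then $u\circ\psi=2^{-d}u$ and $\psi_*\tau=2^{-d}\tau(\cdot/2)$. So $(u|\tau(\cdot/2)-\tau)=0$ for all $\tau$. Take $\tau$ radial, non-increasing in $|x|$, and equal to $1$ near $0$. Then $\tau(\cdot/2)-\tau$ is non-negative, non-zero and supported away from $0$, where $u=|x|^{-d}$. Its pairing with $u$ is positive, a contradiction.
\end{proof}

Now assume also that $\mathcal G$ has $\C$-linear derivations $\partial_1,\dots,\partial_d$ which commute with restriction and with $\iota$, and which obey the chain rule for linear changes of variables. Let $\mathbb K$ be the ring of scalars. Assume that restriction identifies $\mathbb K$ with the kernel of $\nabla$ on every non-empty connected open set.

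We say that $\mathbb K$ \textbf{admits smooth functions} if the following holds. For each $c\in\mathbb K$ there is a unital algebra homomorphism $g\mapsto g(c)$, from the bounded smooth functions on $\C$ with bounded derivatives to $\mathbb K$, such that $g(c+a)=g(\cdot+a)(c)$ for $a\in\C$ and $g(c\circ\psi)=g(c)\circ\psi$ for linear $\psi$. This is part of the usual non-linear calculus of Colombeau algebras (compare Theorem~\ref{T:nonlinear}).

\begin{theorem}[No Poincar\'e Lemma]\label{T:noprimitive}
Suppose that one of the following holds:
\begin{description}
\item[(a)] $\mathbb K$ has no zero divisors and admits smooth functions.
\item[(b)] $\mathbb K$ is an algebraically closed field and $d\ge2$.
\end{description}
Let $u=\iota(|x_1|^{-1/2})^2$. Then $\partial_iu=0$ for $i\ge2$, but the system $\nabla v=(u,0,\dots,0)$ has no solution in $\mathcal G$ on any neighborhood of $0$.
\end{theorem}
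\begin{proof}
The first assertion follows from the Leibniz rule. Let $\psi(x)=(2x_1,x_2/2,x_3,\dots,x_d)$, or $\psi(x)=2x$ if $d=1$. Then $u\circ\psi=u/2$.

Suppose that $v$ is a solution on a ball about $0$. On the two half-balls $\pm x_1>0$ we have $v=\pm\log|x_1|+c_\pm$ with $c_\pm\in\mathbb K$. On the ball of half the radius, $v\circ\psi-v$ has zero gradient and is therefore a scalar. Computing it on both sides of $x_1=0$ gives
\[
\log2+c_+\circ\psi-c_+=-\log2+c_-\circ\psi-c_- .
\]
Hence the scalar $c=(c_--c_+)/(2\log2)$ satisfies
\begin{equation}\label{E:anomaly}
c\circ\psi=c+1 .
\end{equation}

(a) Write $1=g_1+g_2+g_3$, where each $g_i$ is a smooth $2$-periodic function of ${\rm Re}\,z$ with $g_i(z)g_i(z+1)=0$. By \eqref{E:anomaly}, $g_i(c)\cdot(g_i(c)\circ\psi)=0$. Since $\mathbb K$ has no zero divisors, each $g_i(c)$ vanishes. Thus $1=0$, a contradiction.

(b) The map $\psi$ is the product of the linear involutions $(x_1,x_2)\mapsto(x_2,x_1)$ and $(x_1,x_2)\mapsto(x_2/2,2x_1)$. Each induces a $\C$-algebra automorphism $\gamma$ of $\mathbb K$ with $\gamma^2={\rm id}$. If $\gamma\neq{\rm id}$, then $\gamma a=-a$ for some $a\ne0$. Writing $a=b^2$, we get $\gamma b=\pm ib$ and $\gamma^2b=-b$, which is absurd. So $\psi$ acts trivially on $\mathbb K$, contradicting \eqref{E:anomaly}.
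\end{proof}

\begin{thebibliography}{99}
\bibitem{CK} C.C. Chang and H.J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.
\bibitem{Col} J.F. Colombeau, \emph{New Generalized Functions and Multiplication of Distributions}, North-Holland, 1984.
\bibitem{CM} J.F. Colombeau and A. Meril, Generalized functions and multiplication of distributions on $\mathcal C^\infty$ manifolds, \emph{J. Math. Anal. Appl.} 186 (1994), 357--364.
\bibitem{GFKS} M. Grosser, E. Farkas, M. Kunzinger and R. Steinbauer, On the foundations of nonlinear generalized functions I and II, \emph{Mem. Amer. Math. Soc.} 153 (2001), no.~729.
\bibitem{GKOS} M. Grosser, M. Kunzinger, M. Oberguggenberger and R. Steinbauer, \emph{Geometric Theory of Generalized Functions with Applications to General Relativity}, Kluwer, 2001.
\bibitem{GKSV} M. Grosser, M. Kunzinger, R. Steinbauer and J. Vickers, A global theory of algebras of generalized functions, \emph{Adv. Math.} 166 (2002), 50--72.
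\bibitem{GN} M. Grosser and E.A. Nigsch, Full and special Colombeau algebras, arXiv:1611.06061.
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone-\v Cech Compactification}, de Gruyter, 1998.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Jel} J. Jel\'{\i}nek, An intrinsic definition of the Colombeau generalized functions, \emph{Comment. Math. Univ. Carolin.} 40 (1999), 71--95.
\bibitem{Lux} W.A.J. Luxemburg, On a class of valuation fields introduced by A. Robinson, \emph{Israel J. Math.} 25 (1976), 189--201.
\bibitem{NigPV} E.A. Nigsch, Point value characterizations and related results in the full Colombeau algebras $\mathcal G^e(\Omega)$ and $\mathcal G^d(\Omega)$, arXiv:1104.0911.
\bibitem{NigFA} E.A. Nigsch, The functional analytic foundation of Colombeau algebras, arXiv:1305.1460.
\bibitem{NV} E.A. Nigsch and J.A. Vickers, Nonlinear generalised functions on manifolds, arXiv:1910.03411.
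\bibitem{OT} M. Oberguggenberger and T. Todorov, An embedding of Schwartz distributions in the algebra of asymptotic functions, \emph{Int. J. Math. Math. Sci.} 21 (1998), 417--428.
\bibitem{Rob} A. Robinson, Function theory on some nonarchimedean fields, \emph{Amer. Math. Monthly} 80 (1973), 87--109.
\bibitem{Shi} K. Shimakawa, Nonstandard diffeology and generalized functions, arXiv:2402.17203.
\bibitem{Tod} T.D. Todorov, Algebraic approach to Colombeau theory, \emph{S\~ao Paulo J. Math. Sci.} 7 (2013), 127--142.
\bibitem{TV} T.D. Todorov and H. Vernaeve, Full algebra of generalized functions and non-standard asymptotic analysis, arXiv:0712.2603.
\end{thebibliography}

\end{document}
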